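# Optimal Entanglement of Charge Qubits Loaded by Gate Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much entanglement two capacitively coupled charge qubits can acquire when the only time-dependent control is the gate connecting them to electronic reservoirs. An earlier numerical study reached about 90% of the maximal negativity. We prove that, for a tunneling rate bounded by $\Gamma_0$ and a total time $T$, the smallest entanglement deficit over all pulse shapes and all static device parameters is asymptotically $(\pi^2/4)\ln(\Gamma_0T)/(\Gamma_0T)^2$. With the Coulomb coupling, peak rate and preparation time of the earlier study, a retuned device reaches at least 98% of the maximal negativity. Without retuning, a train of pulses still drives the deficit to zero, and the optimal order is then $\ln^2(\Gamma_0T)/(\Gamma_0T)$. We also give bounds for Gaussian pulses, dephasing and amplitude noise. All results are analytical.

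## I. Introduction

Quantum processors need entangled states that are prepared both accurately and quickly [1]. Semiconductor quantum dots are an attractive platform because their energy levels and tunnel barriers are set electrically [2]. In a charge qubit, one electron is shared by two dots. Coherent oscillations have been observed in one such qubit [3] and in two capacitively coupled ones [4].

The closed dynamics of the coupled pair is well understood. Fujisawa *et al.* described its two-qubit operations [5]. Oliveira and Sanz studied the role of detuning and found exact conditions for forming Bell states [6]. Both works start with the electrons already in place.

Fernandes, Sanz and Souza [7] included the loading step, in which a gate pulse admits electrons while hopping and Coulomb repulsion remain active. Their scans gave a normalized negativity near 0.9 for square pulses and near 0.4 for Gaussian pulses. To our knowledge these are the best reported values for this model, and the optimum has not been determined.

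General results on preparation times do not settle the question. The Mandelstam–Tamm bound concerns unitary motion [8]. Pocklington and Clerk bound the relaxation time toward an entangled steady state [9], and Venkataraman *et al.* shorten that approach without claiming global optimality [10]. Larsen *et al.* obtain schedule-independent bounds for a controlled Hamiltonian and a fixed dissipator [11]. In the present problem the dissipator is the control and the entangled state is transient.

Here we find the asymptotically optimal error, including its constant, and give explicit protocols that outperform those of Ref. [7]. The protocols draw on three known ideas: the Zeno effect [12], interaction blockade [4,13], and pulses synchronized with the free motion of a charge qubit [14]. Our contributions are the error bounds for reservoir loading and the matching proofs of optimality.

Section II introduces the model and derives the inequalities we need. Section III applies them to specific protocols and proves the optimal error laws. Section IV concludes.

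## II. Theoretical formalism

### A. Coupled Qubits

We use the model of Ref. [7], with $\hbar=1$. Dots 1 and 2 form the upper qubit, and dots 3 and 4 the lower one. For spinless electrons,

$$
H_0=\sum_i\varepsilon_in_i+\gamma(d_1^\dagger d_2+d_3^\dagger d_4+\mathrm{h.c.})+J(n_1n_3+n_2n_4)+J'(n_1n_4+n_2n_3).\tag{1}
$$

All parameters in $H_0$ are independent of time. We write $\Delta=J-J'$, $g=\sqrt2\,\gamma$, $|i\rangle=d_i^\dagger|\mathrm{vac}\rangle$ and $|ij\rangle=d_i^\dagger d_j^\dagger|\mathrm{vac}\rangle$. Two Bell states will appear,

$$
|B\rangle=\frac{|14\rangle+i|23\rangle}{\sqrt2},\qquad |S\rangle=\frac{|13\rangle+|24\rangle}{\sqrt2}.\tag{2}
$$

The first is the target of Ref. [7].

### B. Closed Evolution: The Return Angle

The angle $\angle(x,y)=\arccos\big(|\langle x|y\rangle|/\|x\|\|y\|\big)$ obeys the triangle inequality, and $\sin\angle(x,y)\le\|x-y\|/\|x\|$. With $U(u)=e^{-iH_0u}$, define

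$$
\theta(u)=\angle\big(|14\rangle,U(u)|14\rangle\big),\qquad \theta_T=\max_{0\le u\le T}\theta(u).
$$

The function $\theta$ is continuous and even, and $|\theta(u+v)-\theta(v)|\le\theta(u)$.

Let $m(\eta,T')$ be the measure of the set of $u\in[0,T']$ with $\theta(u)\le\eta$. The set $X=\{|u|\le T':\theta(u)\le\eta\}$ then has measure $2m$. For $\eta'>\eta$, continuity gives times $t_k\in[0,T]$ with $\theta(t_k)=2k\eta'$, for $k=0,\dots,\lfloor\theta_T/2\eta'\rfloor$.

On the translate $t_k+X$, the angle lies within $\eta$ of $2k\eta'$, so these translates are disjoint. There are at least $\theta_T/2\eta'$ of them, all inside $[-T',T+T']$. Letting $\eta'\to\eta$ gives

$$
\theta_T\,m(\eta,T')\le\eta\,(T+2T').\tag{3}
$$

A Hamiltonian that carries $|14\rangle$ far away within time $T$ can therefore keep it near its starting point only briefly, even when all revivals are counted.

### C. Lindblad Equation and Arrival Times

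The dots start empty. Filled wide-band reservoirs feed dots 1 and 4 through a common gate [7]:

$$
\dot\rho=-i[H_0,\rho]+\Gamma(t)\sum_{n=1,4}\Big(d_n^\dagger\rho\,d_n-\tfrac12\{d_nd_n^\dagger,\rho\}\Big).\tag{4}
$$

We allow any measurable profile $0\le\Gamma(t)\le\Gamma_0$ on $[0,T]$, and define

$$
A(t)=\int_0^t\Gamma(t')\,dt',\qquad A=A(T),\qquad \Lambda=\Gamma_0T.
$$

Between jumps, the charges $N_u=n_1+n_2$ and $N_l=n_3+n_4$ are conserved. Each jump raises one of them by one, so $\rho$ is block diagonal in $(N_u,N_l)$. Denote its $(1,1)$ block by $\varrho$.

In the quantum-jump expansion [15], only histories with one arrival in each qubit contribute to $\varrho$. Put $Q=n_2+n_3$. The operator $d_1d_1^\dagger+d_4d_4^\dagger$ equals $2$ on the vacuum, $1+Q$ on the one-electron blocks, and $Q$ on the $(1,1)$ block. Factoring out the constants gives the exact expression

$$
\varrho(T)=\int_0^T\!\!\int_0^T dt_u\,dt_l\;\Gamma(t_u)\Gamma(t_l)\,e^{-A(t_u)-A(t_l)}\,|\psi(T)\rangle\langle\psi(T)|.\tag{5}
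$$

The weight has total mass $(1-e^{-A})^2$. The trajectory $\psi$ starts as $|1\rangle$ or $|4\rangle$ at the first arrival. At the second arrival, the other creation operator acts on it isometrically. At all other times,

$$
\dot\psi=\big(-iH_0-\tfrac12\Gamma Q\big)\psi.\tag{6}
$$

This evolution is a contraction. By Duhamel's formula, the distance between $\psi$ and a trial solution therefore grows by at most the time integral of the norm of the trial solution's residual.

In each of the three blocks visited by $\psi$, the kernel of $Q$ is a single state $|z\rangle$, namely $|1\rangle$, $|4\rangle$ or $|14\rangle$. The other eigenvalues of $Q$ are 1 or 2.

### D. Fidelity and Negativity

Let $p=\mathrm{Tr}\,\varrho$, and let $F=\langle b|\varrho|b\rangle$ for a maximally entangled target $|b\rangle$. This $F$ is the square of the fidelity used in Ref. [7].

Every block other than $(1,1)$ is one-dimensional for at least one qubit and is therefore separable. The negativity [16] thus satisfies $2\mathcal N=\|\varrho^{T_1}\|_1-p$, where $T_1$ is partial transposition. A normalized two-qubit state has negativity at most $1/2$, and $(|b\rangle\langle b|)^{T_1}$ has operator norm $1/2$. Hence

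$$
2F-p\le2\mathcal N\le p,\qquad F\le p.\tag{7}
$$

We call $\mathcal D=1-2\mathcal N$ the entanglement deficit. Since $\mathcal N\le1/2$ in this model, we read the negativities quoted in Ref. [7] as values of $2\mathcal N$.

### E. Loading Error for an Arbitrary Pulse

Suppose the gate closes at time $\sigma$. Write $\psi=a|z\rangle+\xi$ with $\xi\perp|z\rangle$. The part of $H_0|z\rangle$ orthogonal to $|z\rangle$ has norm at most $g$, so

$$
\frac{d\|\xi\|}{dt}\le g-\frac\Gamma2\|\xi\|,\qquad \frac{d|a|}{dt}\ge-g\|\xi\|.
$$

The first arrival gives $|a|=1$ and $\xi=0$, and the second changes neither $|a|$ nor $\|\xi\|$. Every trajectory therefore obeys $\|\xi(\sigma)\|\le r\equiv r(\sigma)$ and $|a(\sigma)|^2\ge1-\lambda$, where

$$
\dot r(t)=g-\tfrac12\Gamma(t)r(t),\qquad r(0)=0,\qquad \lambda=2g\int_0^\sigma r(t)\,dt.\tag{8}
$$

Suppose also that $U(T-\sigma)|14\rangle$ is within distance $\nu\le1$ of $|b\rangle$, up to a phase. Then $|\langle b|\psi(T)\rangle|^2\ge|a(\sigma)|^2(1-\nu^2)-2\nu r$. The part of $\psi(T)$ orthogonal to $|b\rangle$ has norm at most $\nu+r$, so $p-F\le(\nu+r)^2$. Equations (5) and (7) give

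$$
\begin{aligned}
1-F&\le2e^{-A}+\lambda+\nu^2+2\nu r,\\
\mathcal D&\le2e^{-A}+\lambda+\nu^2+2\nu r+(\nu+r)^2.
\end{aligned}\tag{9}
$$

### F. Leakage Into Doubly Occupied States

Fix a trajectory and put $q(t)=\langle\psi|Q|\psi\rangle$. Its loss to double occupation is

$$
L=1-\|\psi(T)\|^2=\int\Gamma q\,dt.
$$

For times $s<t$ after both arrivals, Duhamel's formula, $Q^2\le2Q$ and the Cauchy–Schwarz inequality give

$$
\|\psi(t)-U(t-s)\psi(s)\|\le\frac12\int_s^t\Gamma\sqrt{2q}\le\Big(\frac12\int_s^t\Gamma\int_s^t\Gamma q\Big)^{1/2}.\tag{10}
$$

Consider a closed interval $I$ after both arrivals, with duration $T_I$, pulse area $\ell>1$ and loss $L_I$. Let $G\subset I$ be the set where $q\le L_I/\sqrt\ell$. Its complement carries pulse area at most $\sqrt\ell$, so $G$ has measure at least $(\ell-\sqrt\ell)/\Gamma_0$.

Take $s=\min G$ and $t\in G$. The triangle inequality gives

$$
\theta(t-s)\le\angle(|14\rangle,\psi(t))+\angle(\psi(t),U(t-s)\psi(s))+\angle(\psi(s),|14\rangle).
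$$

The sines of the outer terms are at most $\sqrt{q/(1-L)}$, and Eq. (10) controls the middle term. Whenever $\ell L\to0$, it follows that

$$
m(\eta_I,T_I)\ge\frac{\ell-\sqrt\ell}{\Gamma_0},\qquad \eta_I=[1+o(1)]\Big(\sqrt{\ell/2}+2\ell^{-1/4}\Big)\sqrt{L_I}.\tag{11}
$$

The $o(1)$ term depends only on $\ell L$, so it is uniform in the interval and in $H_0$.

Finally, put $\delta=1-p$. Equation (5) implies $e^{-A}\le\delta$. Call a trajectory *early* if both arrivals occur before $A(t)$ reaches $\sqrt{\ln\Lambda}$. If $A\ge\sqrt{\ln\Lambda}$ and $\Lambda\to\infty$, early trajectories have total weight $1-o(1)$. Their weighted loss is at most $\delta$, so one of them satisfies

$$
L\le[1+o(1)]\,\delta.\tag{12}
$$

## III. Results

Our main result concerns the infimum of the deficit over all parameters of Eq. (1) and all profiles $0\le\Gamma(t)\le\Gamma_0$. As $\Lambda=\Gamma_0T\to\infty$,

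$$
\boxed{\;\inf_{H_0,\,\Gamma}\mathcal D=\Big[\frac{\pi^2}{4}+o(1)\Big]\frac{\ln\Lambda}{\Lambda^2}\;}\tag{13}
$$

and the same law holds for $1-F$. We first give a protocol at finite Coulomb coupling, then attain the constant in Eq. (13), and then prove that it cannot be lowered.

Choose the static levels $\varepsilon_1=\varepsilon_4=\Delta$ and $\varepsilon_2=\varepsilon_3=0$. The states $|14\rangle$, $|13\rangle$ and $|24\rangle$ are then resonant, while $|23\rangle$ is blockaded. Measuring energy from $|14\rangle$,

$$
H_0|14\rangle=g|S\rangle,\qquad H_0|S\rangle=g|14\rangle+g|23\rangle,\qquad H_0|23\rangle=g|S\rangle-2\Delta|23\rangle.
$$

With $\mu=g/2\Delta$, the trial state $\cos(gt)|14\rangle-i\sin(gt)(|S\rangle+\mu|23\rangle)$ solves the Schrödinger equation up to a residual of norm $g\mu$. Free evolution for a time $T-\sigma=\pi/2g$ therefore reaches $|S\rangle$ with

$$
\nu=\Big(1+\frac\pi2\Big)\frac{g}{2\Delta}.\tag{14}
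$$

For a square pulse of height $\Gamma_0$ and width $\sigma=A/\Gamma_0$, Eq. (8) gives

$$
r\le\frac{2g}{\Gamma_0},\qquad\lambda=\frac{4g^2}{\Gamma_0^2}\big(A-2+2e^{-A/2}\big).\tag{15}
$$

Table I evaluates Eqs. (9), (14) and (15) for $\Delta=200\ \mu$eV and $\Gamma_0=90\ \mu$eV, the values at the best highlighted point of Ref. [7]. The first row also matches the entangling time of that work, 0.517 ns. It reduces the deficit from about 0.1 to below 0.02. The resonance produces entanglement at first order in $\gamma$, so the hopping can be much weaker than the original $10\ \mu$eV, and less charge leaks during loading.

**Table I.** Guaranteed fidelity to $|S\rangle$ and normalized negativity for one square pulse.

| $\gamma$ ($\mu$eV) | $A$ | $\sigma$ (ps) | $T$ (ns) | $F\ge$ | $2\mathcal N\ge$ |
|---|---|---|---|---|---|
| 1.57 | 7 | 51 | 0.517 | 0.984 | 0.980 |
| 0.75 | 8 | 59 | 1.033 | 0.9956 | 0.9946 |
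| 0.20 | 11 | 80 | 3.736 | 0.9995 | 0.9995 |

At any fixed $\Delta/\Gamma_0>0$, the choice $A=2\ln\Lambda$ and $g=\pi/[2(T-\sigma)]$ gives $\mathcal D\le[2\pi^2+o(1)]\ln\Lambda/\Lambda^2$. This is within a factor of eight of Eq. (13).

To attain the optimal constant, choose $\varepsilon_1=\varepsilon_3=\Delta/2$ and $\varepsilon_2=\varepsilon_4=0$. Now $|14\rangle$ and $|23\rangle$ are degenerate, while $|13\rangle$ and $|24\rangle$ lie higher by $3\Delta/2$ and $\Delta/2$. Define

$$
\Omega=\frac{8\gamma^2}{3\Delta},\qquad w=-\frac\gamma\Delta\Big(\frac23|13\rangle+2|24\rangle\Big).
$$

Measuring energy from $|14\rangle$, direct substitution gives

$$
H_0(|14\rangle+w)=H_0(|23\rangle+w)=-\Omega(|14\rangle+|23\rangle).
$$

Let $\Delta\to\infty$ at fixed $\Omega$, $\Gamma_0$ and $T$, so that $\gamma/\Delta\to0$. In each one-electron block, $|z\rangle$ is within $O(\gamma/\Delta)$ of an eigenvector of $H_0$. The free evolution of that eigenvector solves Eq. (6) with residual $O(\Gamma_0\gamma/\Delta)$. In the limit, the second arrival therefore produces $|14\rangle$ up to a phase.

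From then on, take the trial state $e^{i\Omega t}[a(|14\rangle+w)+y(|23\rangle+w)]$ with

$$
\dot a=i\Omega y,\qquad \dot y=i\Omega a-\Gamma y.\tag{16}
$$

Its residual is $O((\Omega+\Gamma_0)\gamma/\Delta)$, so Eq. (16) becomes exact, uniformly in the arrival times.

During a square pulse, $|y|\le\Omega/\Gamma_0$ and hence $|a(\sigma)|\ge1-\Omega^2\sigma/\Gamma_0$. If $\Omega(T-\sigma)=\pi/4$, the subsequent free motion maps $|14\rangle$ to $|B\rangle$. Equation (9) then applies with $\nu=0$, $r=\Omega/\Gamma_0$ and $\lambda=2A\Omega^2/\Gamma_0^2$. In this limit, both $\mathcal D$ and $1-F$ are at most

$$
2e^{-A}+\frac{\pi^2(2A+1)}{16(\Lambda-A)^2}.\tag{17}
$$

Setting $A=2\ln\Lambda$ proves the upper bound in Eq. (13).

We now prove the lower bound. Take any sequence of devices and pulses with $\Lambda\to\infty$. By Eq. (7), $\delta\le\min(\mathcal D,1-F)$, so it suffices to bound $\delta$. We may assume $\min(\mathcal D,1-F)\le3\ln\Lambda/\Lambda^2$, since otherwise there is nothing to prove. Then

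$$
2\mathcal N\to1,\qquad A\ge\ln(1/\delta)\ge[2-o(1)]\ln\Lambda.\tag{18}
$$

First we show that $H_0$ must move $|14\rangle$ far. By convexity of the negativity and Eq. (5), some early trajectory has $2s_1s_2\to1$, where $s_1,s_2$ are the Schmidt coefficients of $\psi(T)$. Since $s_1^2+s_2^2\le1$, both tend to $1/\sqrt2$. This trajectory thus has $L\to0$, and $\psi(T)$ makes an angle of at least $\pi/4-o(1)$ with the product state $|14\rangle$.

In the last unit of pulse area there is a time $s$ with $q(s)\le L$, so $\angle(\psi(s),|14\rangle)\to0$. Equation (10) also gives $\|\psi(T)-U(T-s)\psi(s)\|\le\sqrt{L/2}$. Consequently,

$$
\theta_T\ge\theta(T-s)\ge\frac\pi4-o(1).\tag{19}
$$

Equation (19) is a property of $H_0$ alone, so we may now switch to an early trajectory satisfying Eq. (12). Put $\ell=\sqrt{\ln\Lambda}$, so that $\ell L\to0$. After the initial area $\ell$, select $n=\lfloor A/\ell\rfloor-1$ consecutive intervals of area $\ell$. Denote their durations by $T_j$ and their losses by $L_j$.

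Equations (3) and (11) give, uniformly in $j$,

$$
\theta_T\,\frac{\ell-\sqrt\ell}{\Gamma_0}\le[1+o(1)]\sqrt{\frac{\ell L_j}{2}}\,(T+2T_j).
$$

With Eq. (19), this becomes

$$
L_j\ge[1-o(1)]\,\frac{\pi^2\ell}{8\Gamma_0^2(T+2T_j)^2}.
$$

Since $\sum_jT_j\le T$, convexity gives $\sum_j(T+2T_j)^{-2}\ge n(T+2T/n)^{-2}$. Moreover, $n\to\infty$ and $n\ell=[1-o(1)]A$. Summing the losses and using Eqs. (12) and (18),

$$
\delta\ge[1-o(1)]\frac{\pi^2A}{8\Lambda^2}\ge\Big[\frac{\pi^2}{4}-o(1)\Big]\frac{\ln\Lambda}{\Lambda^2}.\tag{20}
$$

This completes the proof of Eq. (13). When the static parameters are free, no pulse shape improves on a single square pulse at leading order.

We next keep the device of Ref. [7] unchanged, with $\varepsilon_i=0$, $\Delta=20\gamma$ and target $|B\rangle$. For every fixed $\Gamma_0>0$, there are constants $c,C>0$, depending only on $\Gamma_0/\gamma$, such that for large $\Lambda$

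$$
c\,\frac{\ln^2\Lambda}{\Lambda}\le\inf_\Gamma\mathcal D\le C\,\frac{\ln^2\Lambda}{\Lambda}.\tag{21}
$$

The same bounds hold for $1-F$. Thus the value 0.9 is not a limit even for that device.

The one-electron energies are $\pm\gamma$. In the $(1,1)$ block, subtract the constant $(J+J')/2$ and use the Bell basis, as in Ref. [6]. The states $|14\rangle-|23\rangle$ and $|13\rangle-|24\rangle$ have energies $-10\gamma$ and $10\gamma$. The two symmetric combinations are coupled by $2\gamma$, which gives energies $\pm R$ with $R=\sqrt{104}\,\gamma$. Put $\kappa=10\gamma/R=5/\sqrt{26}$ and $\beta=(1-\kappa)/2$. For integer $k$, up to a phase,

$$
U(k\pi/R)|14\rangle=\cos(\pi k\beta)|14\rangle+i\sin(\pi k\beta)|23\rangle.\tag{22}
$$

For integers $k\ge1$ and $j$ we have $|25k^2-26j^2|\ge1$. Factoring this expression gives

$$
\operatorname{dist}(k\kappa,\mathbb Z)\ge\frac1{52k},\qquad \operatorname{dist}(k\beta,\mathbb Z)\ge\frac1{104k}.\tag{23}
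$$

To prove the upper bound in Eq. (21), we first choose the readout time. For every positive integer $M$, Dirichlet's approximation theorem supplies coprime $j,k$ with $1\le k\le M$ and $|k\beta-j|\le1/M$. Equation (23) forces $k\ge M/104$. Modulo one, any $k$ consecutive multiples of $\beta$ approximate a complete grid of spacing $1/k$ to within $1/M$. One of them is therefore within $O(1/M)$ of $1/4$.

Taking $M=\lfloor RT/2\pi\rfloor$ in this argument, Eq. (22) gives a time $t_*\in[T/2,T]$ at which $U(t_*)|14\rangle$ is within $O(1/\Lambda)$ of $|B\rangle$, up to a phase. Delaying the whole protocol by $T-t_*$ moves the readout to $T$.

We next choose the pulses, synchronizing them with revivals in the spirit of Ref. [14]. Put $A=\ln\Lambda$ and $K=\lfloor\sqrt{\Lambda/2A}\rfloor$. Divide the torus of phases $(\gamma t,Rt)$ into $K^2$ closed squares of side $2\pi/K$. During $[0,T/2]$, some square is occupied for a total time of at least $T/2K^2\ge A/\Gamma_0$.

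Shift this set of times so that its earliest point is zero. On the shifted set, both phases are within $2\pi/K$ of zero. Hence $\|U(t)-1\|\le\zeta\equiv20\pi/K$ in all three blocks visited by $\psi$. Open the gate at height $\Gamma_0$ on this set until the area reaches $A$, and keep it closed otherwise.

To bound the error, compare $\psi$ with $\varphi(t)=U(t)|z\rangle$ in the current block, using

$$
V=\|\varphi-\psi\|^2+\tfrac12\big(1-\|\psi\|^2\big).
$$

Equation (6) gives

$$
\dot V=\frac\Gamma2\Big[\langle\varphi|Q|\varphi\rangle-\langle\varphi-\psi|Q|\varphi-\psi\rangle\Big]\le\Gamma\zeta^2.\tag{24}
$$

At the first arrival, $V\le\zeta^2$. At the second, after absorbing an overall fermionic sign, the triangle inequality shows that $\sqrt V$ grows by at most $2\zeta$. Therefore

$$
V(t_*)\le\zeta^2\big(2+\sqrt{1+A}\big)^2=O(\ln^2\Lambda/\Lambda).
$$

The loss of each trajectory is at most $2V$, and its component orthogonal to $|B\rangle$ has norm at most $\sqrt V+O(1/\Lambda)$. Equations (5) and (7), with $e^{-A}=1/\Lambda$, give the upper bound.

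For the lower bound in Eq. (21), note that $|14\rangle$ has positive weights $w_i$ on the three energies $E_i=-10\gamma,\pm R$, and

$$
\sin^2\theta(u)=4\sum_{i<j}w_iw_j\sin^2\frac{(E_i-E_j)u}{2}.
$$

If $\theta(u)\le\eta$, both $(R\pm10\gamma)u$ are within $O(\eta)$ of $2\pi\mathbb Z$. Adding and subtracting gives $Ru=k\pi+O(\eta)$ for an integer $k$ with $\operatorname{dist}(k\kappa,\mathbb Z)=O(\eta)$. By Eq. (23), two such integers differ by at least a constant times $1/\eta$. For small $\eta$ and some constant $C_1$, therefore,

$$
m(\eta,T')\le C_1\big(\eta/\gamma+\eta^2T'\big).\tag{25}
$$

We may assume $\delta\le\ln^2\Lambda/\Lambda$, so that $A\ge[1-o(1)]\ln\Lambda$. Take the trajectory of Eq. (12). After its arrivals, select $n\ge[1/4-o(1)]\ln\Lambda$ consecutive intervals of area 4.

Equation (11) gives $m(\eta_j,T_j)\ge2/\Gamma_0$, with $\eta_j=O(\sqrt{L_j})\to0$ uniformly in $j$. Equation (25) then forces $L_j\ge c_1/(\Gamma_0T_j)$ for a constant $c_1>0$. Since $\sum_j1/T_j\ge n^2/T$, the total loss is at least $c_1n^2/\Lambda$. Together with Eq. (12), this proves Eq. (21).

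Smooth pulses also give high entanglement. For any profile, Eq. (8) gives $r\le g\sigma$ and $\lambda\le g^2\sigma^2$. Take the device in the last row of Table I and the truncated Gaussian $\Gamma(t)=\Gamma_0e^{-(4t/\sigma-2)^2}$ on $[0,\sigma]$, with $\sigma=16/\Gamma_0$. Its area is $4\sqrt\pi\,\mathrm{erf}(2)>7$, and $g\sigma<0.0503$. Equation (9) yields $2\mathcal N\ge0.992$ at $T\approx3.8$ ns. The value near 0.4 in Ref. [7] is therefore not intrinsic to the Gaussian shape.

We now add dephasing. Reference [7] uses the projectors onto $|14\rangle$ and $|23\rangle$ as collapse operators. These leave $|S\rangle$ untouched, so for a fair comparison we include all four configuration projectors of the $(1,1)$ block, each at rate $\Gamma_{\rm dph}$. With $Z_u=n_1-n_2$ and $Z_l=n_3-n_4$, the added term is

$$
\frac{\Gamma_{\rm dph}}4\big(Z_u\varrho Z_u+Z_l\varrho Z_l+Z_uZ_l\varrho Z_uZ_l-3\varrho\big).
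$$

The first three terms are completely positive, so dropping them from the jump expansion can only decrease $F$. If $F_0$ is the fidelity without dephasing, then

$$
F\ge e^{-3\Gamma_{\rm dph}T/4}F_0,\qquad 2\mathcal N\ge2F-1.\tag{26}
$$

At $\Gamma_{\rm dph}=0.1\ \mathrm{ns}^{-1}$, the first row of Table I retains $2\mathcal N\ge0.89$. At $0.01\ \mathrm{ns}^{-1}$, the second row retains $2\mathcal N\ge0.975$. Reference [7] reports values near 0.8 at its lower dephasing rates. At $1\ \mathrm{ns}^{-1}$ we claim no improvement.

Amplitude noise confined to the pulse is covered by Eq. (8). If every realization satisfies $\Gamma(t)\ge\Gamma_{\min}$ on $[0,\sigma]$, Eqs. (9) and (15) hold with $\Gamma_0$ replaced by $\Gamma_{\min}$ and $A$ by $\Gamma_{\min}\sigma$. They also hold after averaging over the noise, because $F$ and $2F-p$ are linear in the state.

These results have a definite scope. Equation (13) assumes Eq. (4), a common gate and a static Hamiltonian, so it does not constrain independent gates, pulsed detunings or energy-selective reservoirs. Our construction reaches its constant only in the idealized limit $\Delta\to\infty$, whereas Table I holds at finite parameters. The pulse trains behind Eq. (21) span many revivals and would require coherence times far longer than a nanosecond.

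## IV. Concluding remarks

We have found the asymptotically optimal entanglement of two charge qubits loaded through a common gate. The least deficit is $[\pi^2/4+o(1)]\ln(\Gamma_0T)/(\Gamma_0T)^2$. It arises because the motion that entangles the electrons also vacates the dots next to the reservoirs and lets additional charge enter.

With the Coulomb coupling, peak rate and time of Ref. [7], static retuning guarantees a normalized negativity of 0.98, and doubling the time raises it above 0.994. The original device can also approach maximal entanglement through synchronized pulses, at the slower optimal order $\ln^2(\Gamma_0T)/(\Gamma_0T)$. The sharp constants for that device and for fixed Coulomb coupling remain open.

## References

[1] M. A. Nielsen and I. L. Chuang, *Quantum Computation and Quantum Information* (Cambridge University Press, 2000).

[2] A. Chatterjee *et al.*, Semiconductor qubits in practice, Nat. Rev. Phys. **3**, 157 (2021).

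[3] T. Hayashi, T. Fujisawa, H. D. Cheong, Y. H. Jeong, and Y. Hirayama, Coherent manipulation of electronic states in a double quantum dot, Phys. Rev. Lett. **91**, 226804 (2003).

[4] G. Shinkai, T. Hayashi, T. Ota, and T. Fujisawa, Correlated coherent oscillations in coupled semiconductor charge qubits, Phys. Rev. Lett. **103**, 056802 (2009).

[5] T. Fujisawa, G. Shinkai, T. Hayashi, and T. Ota, Multiple two-qubit operations for a coupled semiconductor charge qubit, Physica E **43**, 730 (2011).

[6] P. A. Oliveira and L. Sanz, Bell states and entanglement dynamics on two coupled quantum molecules, Ann. Phys. **356**, 244 (2015).

[7] E. M. Fernandes, L. Sanz, and F. M. Souza, Quantum entanglement response to pulsed gate modulation, arXiv:2503.09935 (2025).

[8] L. Mandelstam and I. Tamm, The uncertainty relation between energy and time in non-relativistic quantum mechanics, J. Phys. (USSR) **9**, 249 (1945).

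[9] A. Pocklington and A. A. Clerk, Universal time-entanglement trade-off in open quantum systems, arXiv:2404.03625 (2024).

[10] K. Venkataraman, P. Martinez-Azcona, M. Ljubotina, A. Parra-Rodriguez, and P. Rabl, Geodesic steering for rapid dissipative entanglement distribution, arXiv:2610.16854 (2026).

[11] J. B. Larsen, T. Albash, A. B. Magann, and C. Arenz, Trajectory-independent speed limits for controlled open quantum systems, arXiv:2603.13090 (2026).

[12] B. Misra and E. C. G. Sudarshan, The Zeno's paradox in quantum theory, J. Math. Phys. **18**, 756 (1977).

[13] M. D. Lukin *et al.*, Dipole blockade and quantum information processing in mesoscopic atomic ensembles, Phys. Rev. Lett. **87**, 037901 (2001).

[14] A. N. Jordan and M. Büttiker, Quantum nondemolition measurement of a kicked qubit, Phys. Rev. B **71**, 125333 (2005).

[15] M. B. Plenio and P. L. Knight, The quantum-jump approach to dissipative dynamics in quantum optics, Rev. Mod. Phys. **70**, 101 (1998).

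[16] G. Vidal and R. F. Werner, Computable measure of entanglement, Phys. Rev. A **65**, 032314 (2002).
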